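\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{txfonts}
\usepackage{hyperref}
\allowdisplaybreaks
\def\rr{{\mathbb R}}
\def\zz{{\mathbb Z}}
\def\D{{\mathscr D}}
\def\E{{\mathscr E}}
\def\L{{\mathcal L}}
\def\R{{\mathcal R}}
\def\loc{{\mathrm{loc}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Riesz transform under metric perturbations\\ on arbitrary complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}\small
{\bf Abstract}. Let $p\in(2,\infty)$. On every complete Riemannian manifold, $L^p$-boundedness of the Riesz transform survives a quasi-isometric change of metric that is small on average at large scales, provided the local Riesz transform is bounded. No decay rate, volume doubling, heat kernel bound or loss in the exponent is needed. The averages are taken against functions of low energy, and an example shows that averages over balls do not suffice in this generality. We also prove that $\|\L^{1/2}u\|_q$, $1<q\le2$, is a quasi-isometry invariant.
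\end{minipage}
\end{center}

\section{Introduction}
Let $M$ be a connected manifold of dimension $n\ge2$ with two complete Riemannian metrics $g_0$ and $g$. We always assume that they are comparable:
\begin{equation}\label{qi}
\Lambda_0^{-1}g_0\le g\le \Lambda_0g_0 .
\end{equation}
Denote their volumes by $\mu_0,\mu$ and their non-negative Laplace--Beltrami operators by $\L_0,\L$. Unless otherwise stated, gradients, lengths, integrals and $L^p$ norms refer to $g_0$; by \eqref{qi} this choice only affects constants. We say that $g$ satisfies $(R_p)$ if $\nabla\L^{-1/2}$ is bounded on $L^p$, and $(R_p^\loc)$ if $\nabla(1+\L)^{-1/2}$ is. The first property implies the second. When does $(R_p)$ pass from $g_0$ to $g$?

For $1<p\le2$ nothing is required. Chen, Jiang, Li and Li \cite{cjll} recently proved that $(R_p)$ holds in this range on every complete manifold, as conjectured by Coulhon and Duong. For $p>2$, conic examples \cite{me,li} show that comparability is not enough, even if $(R_p^\loc)$ holds; see also \cite[Proposition 1.1]{jl}.

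Coulhon and Dungey \cite{cdn} obtained stability when $|g-g_0|\in L^s$ for some $s<\infty$ and $\|e^{-t\L}\|_{1\to\infty}$ decays polynomially. Jiang and Lin \cite[Theorem 1.2]{jl} worked instead under the doubling condition
$$\mu_0(B_0(x,2r))\le C\mu_0(B_0(x,r))\leqno(D)$$
for the balls of $g_0$, the Gaussian bound
$$p^0_t(x,y)\le C\mu_0(B_0(x,\sqrt t))^{-1}e^{-cd_0(x,y)^2/t}\leqno(GUB)$$
for its heat kernel, and the decay condition
$$\sup_{x\in M}\fint_{B_0(x,r)}|g-g_0|\,d\mu_0\le Cr^{-\epsilon},\qquad r>1,\leqno(GD)$$
for some $\epsilon>0$. They proved that if $g_0$ satisfies $(R_p)$ and $g$ satisfies $(R_p^\loc)$ for all $p\in(2,p_0)$, then $g$ satisfies $(R_p)$ for all $p\in(2,p_0)$. They reached $p=p_0$ under an additional Poincar\'e inequality, and remarked that a Dini condition could replace the power in $(GD)$.

We remove the rate, the loss of the endpoint, and both $(D)$ and $(GUB)$. For a bounded function $h\ge0$, define
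\begin{equation}\label{theta}
\theta(h)=\inf_{r>0}\ \sup_{0\ne\varphi\in C_c^\infty(M)}
\frac{\int h\varphi^2\,d\mu_0}{\int(\varphi^2+r^2|\nabla\varphi|^2)\,d\mu_0}.
\end{equation}
This is the largest average of $h$ against functions of arbitrarily low energy. It changes only by a bounded factor if $g$ is used in place of $g_0$.

\begin{thm}\label{main}
Let $p\in(2,\infty)$ and suppose that $K=\|\nabla\L_0^{-1/2}\|_{p\to p}<\infty$. There is $\delta=\delta(n,p,\Lambda_0,K)>0$ with the following property. If
$$\theta(|g-g_0|)<\delta,$$
then $g$ satisfies $(R_p)$ if and only if it satisfies $(R_p^\loc)$.
\end{thm}

In particular, if $\theta(|g-g_0|)=0$, the conclusion holds for every $p>2$ for which $g_0$ satisfies $(R_p)$. Lemma \ref{averages} shows that
$$\theta(h)\le\inf_{t>0}\|e^{-t\L_0}h\|_\infty ,$$
so the theorem covers the situation of \cite{cdn}. It also contains \cite[Theorems 1.2 and 2.4]{jl}, through the following corollary.

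\begin{cor}\label{cor-balls}
Assume $(D)$, and assume that one of the two metrics satisfies $(GUB)$ or has Ricci curvature bounded from below. Suppose that
$$\liminf_{r\to\infty}\ \sup_{x\in M}\fint_{B_0(x,r)}|g-g_0|\,d\mu_0=0 .$$
Then, for each $p\in(2,\infty)$, $(R_p)$ for $g_0$ and $(R_p^\loc)$ for $g$ imply $(R_p)$ for $g$.
\end{cor}

One might hope to keep the averages over balls and simply delete the geometric hypotheses. This is false, even with a power rate and Euclidean volume growth.

\begin{prop}\label{counter}
Let $n\ge4$ and $2<s<p<n-1$. There is an $n$-manifold with complete comparable metrics $g_0,g$ such that $\mu_0(B_0(x,r))\sim r^n$ for all $x,r$, $(GD)$ holds with $\epsilon=1$, $g_0$ satisfies $(R_p)$ and $g$ satisfies $(R_p^\loc)$, but $g$ does not satisfy $(R_s)$.
\end{prop}

The threshold in Theorem \ref{main} cannot be uniform in $p$: on the Euclidean plane it is at most $C/p$ (Section \ref{conic}). On the other hand, smallness of $\theta$ is only a sufficient condition, as periodic coefficients show \cite{al}.

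For perturbations that vanish at infinity, no further hypothesis is needed.

\begin{cor}\label{cor-infinity}
Let $(M,g_0)$ be any complete manifold, and suppose that $|g-g_0|\to0$ at infinity. Then, for each $p\in(1,\infty)$, $g$ satisfies $(R_p)$ if and only if $g_0$ does.
\end{cor}

For compactly supported perturbations, \cite[Corollary 1.4]{jl} gives this for open ranges of $p$ under $(D)$, $(GUB)$ and lower Ricci bounds. Carron \cite{ca} and Devyver \cite{de} assume a Sobolev inequality and lower Ricci bounds, but also allow changes of topology, which our theorems do not. See He \cite{he} for recent results on gluing.

One step of the proof holds for all comparable metrics.

\begin{thm}\label{sqrt}
For $1<q\le2$ there is $C=C(n,q,\Lambda_0)$ such that
$$C^{-1}\|\L_0^{1/2}u\|_q\le\|\L^{1/2}u\|_q\le C\|\L_0^{1/2}u\|_q,\qquad u\in W^{1,2}(M).$$
\end{thm}

This fails for each $q>2$, again by Section \ref{conic}.

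\begin{cor}\label{cor-qi}
The following properties of a complete manifold are invariant under \eqref{qi}: the reverse inequality $\|\L^{1/2}u\|_q\le C\|\nabla u\|_q$ for a given $q\in(1,2]$, and the validity of $(R_p)$ for some $p>2$.
\end{cor}

The proofs in \cite{cdn,jl} sum a resolvent difference over all scales, and this needs a rate. We instead split a function at a single large scale. Using one scale and $L^2$ averages below it is familiar from large-scale Calder\'on--Zygmund theory \cite{cp,sh,ad}, but that theory relies on doubling and on a margin in the exponent. Here weights satisfying a Hardy-type inequality, in the spirit of \cite{mv}, replace the averages over balls. The margin is taken on the dual side, below $2$, where it is always available. To exploit it we iterate the obstacle decomposition introduced on $\rr^n$ by Ouyang, Spector and Stockdale \cite{oss} and extended to sub-Markovian semigroups in \cite{cjll}. The splitting of $(R_p)$ into a reverse inequality and a divergence-form estimate follows Auscher and Coulhon \cite{ac}.

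Section \ref{sec-man} proves the two theorems and their corollaries. Section \ref{sec-deg} treats degenerate elliptic operators on $\rr^n$, and Section \ref{sec-ex} contains the examples. The appendix collects facts from functional calculus and a proof of the obstacle decomposition.

\section{Perturbations of the metric}\label{sec-man}
Functions are real-valued. Let $\D=W^{1,2}(M)$, the closure of $C_c^\infty(M)$. Write $d\mu=\rho\,d\mu_0$, and write the Dirichlet form of $\L$ as
$$\E(u,\varphi)=\int\langle A\nabla u,\nabla\varphi\rangle\,d\mu_0,\qquad A=\rho\, g^{-1}g_0 .$$
Then $A$ is symmetric and $\Lambda^{-1}\le A,\rho\le\Lambda$ for some $\Lambda=\Lambda(n,\Lambda_0)\ge1$. Put
$$h=|A-I|,\qquad\text{so that}\qquad h\le\Lambda,\quad h\le C|g-g_0|.$$
Set $H=\L^{1/2}$ and $H_0=\L_0^{1/2}$. Let $\R_0=\nabla\L_0^{-1/2}$, taken to be zero on $\ker\L_0$. Then $P_0=\R_0\R_0^*$ is the orthogonal projection onto the $L^2$-closure of $\nabla\D$. For $r>0$ let
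$$J_r=(1+rH_0)^{-1},\qquad T_r=\R_0J_r .$$
The operator $J_r$ is a positive contraction on every $L^s$.

We call $(v,G)$ a \emph{$p$-solution} if $v\in\D\cap L^p$, $G\in L^2\cap L^p$ is a vector field, and
\begin{equation}\label{eq}
\E(v,\varphi)=\int\langle G,\nabla\varphi\rangle,\qquad\varphi\in\D .
\end{equation}
We call a measurable function $V\ge0$ \emph{$r$-admissible} if
$$\int V^2\varphi^2\le\int(\varphi^2+r^2|\nabla\varphi|^2),\qquad\varphi\in\D .$$
For example, $V\equiv1$ is $r$-admissible for all $r$.

\subsection{Proof of the main theorem}
The argument rests on two weighted estimates, proved in Section \ref{sec-weights}.

\begin{prop}\label{dual}
Let $1<q<2$, let $V$ be $r$-admissible, and let $0\le k\le\Lambda$ be a function with $\|kT_r\|_{2\to2}\le\eta$, where $\eta>0$. Then
$$\Big(\int|kT_rf|^qV^{2-q}\Big)^{1/q}\le C(q,\Lambda)\,\eta^{2-2/q}\|f\|_q,\qquad f\in L^2\cap L^q.$$
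\end{prop}

\begin{prop}\label{energy}
Let $p>2$, $q=p'$ and $r>0$. For every $p$-solution $(v,G)$ there is an $r$-admissible $V$ such that, for all measurable vector fields $\xi$,
$$\int|\nabla v||\xi|\le C(p,\Lambda)\big(\|G\|_p+r^{-1}\|v\|_p\big)\Big(\int|\xi|^qV^{2-q}\Big)^{1/q}.$$
\end{prop}

We prove a slightly more flexible form of Theorem \ref{main}.

\begin{thm}\label{general}
Let $p\in(2,\infty)$ and $K=\|\R_0\|_{p\to p}<\infty$. Suppose that, for some constant $C$,
\begin{equation}\label{LE}
\|\nabla v\|_p\le C(\|G\|_p+\|v\|_p)\quad\text{for all $p$-solutions }(v,G).
\end{equation}
There are $\eta_0,\delta_0>0$, depending only on $p,\Lambda,K$, such that $\nabla\L^{-1/2}$ is bounded on $L^p$ under either of the following conditions:

{\rm(i)} $\|hT_r\|_{2\to2}\le\eta_0$ for some $r>0$;

{\rm(ii)} $\theta(h)<\delta_0$.

\noindent Moreover, \eqref{LE} holds whenever $\nabla(1+\L)^{-1/2}$ is bounded on $L^p$.
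\end{thm}

\begin{proof}
Let $q=p'$. Assume first (i), with $\eta_0\le1$ to be chosen. Fix $u\in\D\cap L^p$ with $Hu\in L^p$. By (A2) in the appendix, it suffices to prove $\|\nabla u\|_p\le C\|Hu\|_p$.

{\bf Step 1. Passage to divergence form.} For $f\in L^2\cap L^q$ let $\varphi_\lambda=(\lambda+H_0)^{-1}f$. Theorem \ref{sqrt} and (A1) give
$$|\E(u,\varphi_\lambda)|\le C\|Hu\|_p\|H\varphi_\lambda\|_q\le C\|Hu\|_p\|H_0\varphi_\lambda\|_q\le C\|Hu\|_p\|f\|_q.$$
As $\lambda\to0$, $\nabla\varphi_\lambda\to\R_0f$ in $L^2$. Hence $\|\R_0^*(A\nabla u)\|_p\le C\|Hu\|_p$, and $F=P_0(A\nabla u)$ satisfies
\begin{equation}\label{F}
\|F\|_p\le CK\|Hu\|_p .
\end{equation}
By its definition, $(u,F)$ is a $p$-solution.

{\bf Step 2. Low frequencies.} Put $U=J_ru$ and $v=u-U=rH_0U$, and set
$$X=\|H_0U\|_p=r^{-1}\|v\|_p .$$
This is finite because $u\in L^p$. We have $\|\nabla U\|_p\le KX$. With $G=F-A\nabla U$, the pair $(v,G)$ is a $p$-solution, and
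\begin{equation}\label{G}
\|G\|_p\le\|F\|_p+\Lambda KX .
\end{equation}
Let $f\in L^2\cap L^q$. Since $T_r^*\nabla u=H_0U$, and $T_rf$ lies in the closure of $\nabla\D$,
$$\int fH_0U=\int\langle\nabla u,T_rf\rangle=\int\langle F,T_rf\rangle-\int\langle(A-I)(\nabla U+\nabla v),T_rf\rangle .$$
Proposition \ref{dual} with $V=1$ gives $\|T_rf\|_q\le C\|f\|_q$ and $\|hT_rf\|_q\le C\eta_0^{2/p}\|f\|_q$. These control the terms containing $F$ and $\nabla U$. For the remaining term, take the weight $V$ from Proposition \ref{energy} and apply Proposition \ref{dual} with this weight:
$$\int|\nabla v|\,|hT_rf|\le C\eta_0^{2/p}(\|G\|_p+X)\|f\|_q .$$
Taking the supremum over $f$ and using \eqref{G}, we obtain
$$X\le C\|F\|_p+C\eta_0^{2/p}(1+K)X,\qquad C=C(p,\Lambda).$$
For small $\eta_0$ it follows that $X\le C\|F\|_p$.

{\bf Step 3. High frequencies.} By \eqref{LE} and \eqref{G},
$$\|\nabla u\|_p\le\|\nabla U\|_p+\|\nabla v\|_p\le KX+C(\|G\|_p+rX)\le C\|F\|_p ,$$
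where $C$ now depends also on $r$ and on the constant in \eqref{LE}. Together with \eqref{F}, this settles case (i).

{\bf Step 4. Condition (ii) implies (i).} If $\theta(h)<\delta_0$, then $V=(h/\delta_0)^{1/2}$ is $r$-admissible for some $r$. Proposition \ref{dual} with $k=1$, $\eta=1$ and exponent $3/2$ yields
$$\int|hT_rf|^{3/2}\le\Lambda^{5/4}\int h^{1/4}|T_rf|^{3/2}\le C\delta_0^{1/4}\|f\|_{3/2}^{3/2}.$$
Also $\|hT_r\|_{p\to p}\le\Lambda K$. By interpolation, $\|hT_r\|_{2\to2}\le\eta_0$ if $\delta_0$ is small.

{\bf Step 5. The last assertion.} For a $p$-solution $(v,G)$, inequality \eqref{CD} below gives $|\E(v,\varphi)|\le C\|G\|_p\|H\varphi\|_q$. Hence $\|Hv\|_p\le C\|G\|_p$ by (A3), and \eqref{LE} follows from (A2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\theta(h)\le C\theta(|g-g_0|)$, Theorem \ref{general} shows that $(R_p^\loc)$ implies $(R_p)$. The converse follows from (A2).
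\end{proof}

\subsection{Comparison of square roots}
Lemma \ref{mass} and Proposition \ref{extra} concern one operator $H$. In them, norms on $M$ are taken with respect to its own measure $\mu$. They apply equally to $H_0$, and $M$ need not be connected.

\begin{lem}\label{mass}
If $0\le b\in\D$ and $\Omega=\{b>0\}$ has finite measure, then
$$\|Hb\|_1\le2\mu(\Omega)^{1/2}\|Hb\|_2.$$
\end{lem}
\begin{proof}
Note that $b\in L^1$. The function $f_t=t^{-1}(b-e^{-tH}b)$ is non-positive off $\Omega$ and has non-negative integral. Therefore $\|f_t\|_1\le2\int_\Omega|f_t|\le2\mu(\Omega)^{1/2}\|f_t\|_2$. Since $f_t\to Hb$ in $L^2$ as $t\to0$, Fatou's lemma applies.
\end{proof}

\begin{prop}\label{extra}
Let $\nu$ be a $\sigma$-finite measure, and let $S$ be a linear map from $\D$ into scalar or vector-valued $L^2(\nu)$. Suppose that
$$\|Su\|_{L^2(\nu)}\le\eta_2\|Hu\|_2,\qquad\|Sb\|_{L^{1,\infty}(\nu)}\le\eta_1\,\mu(\{b>0\})^{1/2}\|Hb\|_2$$
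for all $u\in\D$ and all $0\le b\in\D$ with $\mu(\{b>0\})<\infty$. Then, for $1<q<2$,
$$\|Su\|_{L^q(\nu)}\le C_q\,\eta_1^{2/q-1}\eta_2^{2-2/q}\|Hu\|_q,\qquad u\in\D .$$
\end{prop}
\begin{proof}
Multiplying $S$ and $\nu$ by constants, we may assume $\eta_1=\eta_2=1$. Fix $\lambda>0$ and let $B=\lambda+H$. Then $SB^{-1}$ is an $L^2$ contraction.

Let $f_0$ be the indicator of a set of finite measure $\alpha$. Apply Lemma \ref{obstacle} successively to $f_j$ at the level $2^{-j-1}$, for $j=0,1,\dots$. This gives $f_j=f_{j+1}+Bb_j$ with
$$0\le f_j\le2^{-j},\qquad\|f_j\|_1\le\alpha,\qquad b_j\ge0,\qquad\mu(\{b_j>0\})\le2^{j+1}\alpha .$$
In particular $\|Hb_j\|_2\le\|Bb_j\|_2\le2(2^{-j}\alpha)^{1/2}$. The hypotheses give $\|Sb_j\|_{L^{1,\infty}(\nu)}\le3\alpha$ and $\|Sb_j\|_{L^2(\nu)}\le2(2^{-j}\alpha)^{1/2}$. Consequently
$$\|Sb_j\|_{L^q(\nu)}\le C_q\|Sb_j\|_{L^{1,\infty}(\nu)}^{2/q-1}\|Sb_j\|_{L^2(\nu)}^{2-2/q}\le C_q2^{-j(1-1/q)}\alpha^{1/q}.$$
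Since $f_j\to0$ in $L^2$, we have $SB^{-1}f_0=\sum_jSb_j$. Thus $\|SB^{-1}f_0\|_{L^q(\nu)}\le C_q\alpha^{1/q}$ for every $q\in(1,2)$.

By the restricted-type form of the Marcinkiewicz theorem \cite{sw},
$$\|SB^{-1}f\|_{L^q(\nu)}\le C_q\|f\|_q,\qquad f\in L^2\cap L^q,$$
uniformly in $\lambda$. Take $f=Hu$ and let $\lambda\to0$. By (A1), $SB^{-1}Hu\to Su$ in $L^2(\nu)$, and Fatou's lemma finishes the proof.
\end{proof}

Since $\nabla b=0$ a.e.\ on $\{b=0\}$, the choice $S=\nabla$ recovers \cite[Corollary 1.2]{cjll}:
\begin{equation}\label{CD}
\|\nabla u\|_q\le C\|Hu\|_q,\qquad1<q\le2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{sqrt}]
The case $q=2$ is the comparability of the two Dirichlet forms. For $q<2$, apply Proposition \ref{extra} to the operator $H_0$, with $S=H$ and $\nu=\mu$. Its second hypothesis follows from Lemma \ref{mass} and the case $q=2$. Then exchange the two metrics.
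\end{proof}

\subsection{The weighted estimates}\label{sec-weights}
\begin{proof}[Proof of Proposition \ref{dual}]
Let $d\nu=V^2d\mu_0$ and $Su=kV^{-1}\nabla J_ru$ on $\{V>0\}$. Since $\nabla J_ru=T_rH_0u$, we have $\|Su\|_{L^2(\nu)}\le\eta\|H_0u\|_2$. We check the second hypothesis of Proposition \ref{extra} for $H_0$.

Let $0\le b\in\D$ with $0<\alpha=\mu_0(\{b>0\})<\infty$, and put $\beta=\alpha^{1/2}\|H_0b\|_2$. Then $U=J_rb$ is non-negative, lies in the domain of $\L_0$, and satisfies
$$b-U=rJ_rH_0b,\qquad r\L_0U=(1-J_r)H_0b .$$
By Lemma \ref{mass}, $\|b-U\|_1\le2r\beta$ and $\|r\L_0U\|_1\le4\beta$. For $t>0$ set $\varphi=\min\{U/(rt),1\}$. Then
$$t^{-2}\int_{\{U<rt\}}|\nabla U|^2=r^2\|\nabla\varphi\|_2^2=\frac rt\int\varphi\,\L_0U\le\frac{4\beta}t .$$
Off $\{b>0\}$ we have $\varphi^2\le|b-U|/(rt)$, so $\|\varphi\|_2^2\le\alpha+2\beta/t$. Admissibility of $V$ and Chebyshev's inequality now give
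$$\nu(\{|\nabla U|>tV\})\le\int V^2\varphi^2+t^{-2}\int_{\{U<rt\}}|\nabla U|^2\le\alpha+\frac{10\beta}t .$$
If $t\le\beta/\alpha$, this is at most $11\beta/t$. If $t>\beta/\alpha$, the left side is at most $t^{-2}\|\nabla U\|_2^2\le\beta^2/(\alpha t^2)\le\beta/t$. Hence the second hypothesis holds with $\eta_1=11\Lambda$.

Proposition \ref{extra} gives
$$\Big(\int|kT_rH_0u|^qV^{2-q}\Big)^{1/q}\le C\eta^{2-2/q}\|H_0u\|_q.$$
Take $u=(\lambda+H_0)^{-1}f$, let $\lambda\to0$, and use (A1) and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
Put $s=p/2$, $d\nu=|\nabla v|^2d\mu_0$ and $e_j=\min\{|\nabla v|^2,j\}$. The functions $W_j=(1+r^2\L_0)^{-1}e_j$ lie in $\D\cap L^\infty$ and increase to a function $W\in L^1$. They satisfy
\begin{equation}\label{W}
\int\big(W_j\psi+r^2\langle\nabla W_j,\nabla\psi\rangle\big)=\int e_j\psi,\qquad\psi\in\D .
\end{equation}

{\bf Step 1. The weight.} For $\varphi\in C_c^\infty(M)$ and $\sigma>0$, take $\psi=\varphi^2/(W_j+\sigma)$ in \eqref{W}. Picone's inequality $\langle\nabla W_j,\nabla\psi\rangle\le|\nabla\varphi|^2$ gives
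$$\int\frac{e_j\varphi^2}{W+\sigma}\le\int\frac{e_j\varphi^2}{W_j+\sigma}\le\int(\varphi^2+r^2|\nabla\varphi|^2).$$
Let $j\to\infty$ and $\sigma\to0$. We find that $W>0$ a.e.\ on $\{\nabla v\ne0\}$, and that $V=|\nabla v|W^{-1/2}$, extended by zero on $\{\nabla v=0\}$, is $r$-admissible. By H\"older's inequality,
$$\int|\nabla v||\xi|\le\Big(\int W^{s-1}d\nu\Big)^{1/p}\Big(\int|\xi|^qV^{2-q}\Big)^{1/q}.$$
It therefore suffices to show, uniformly in $j$, that
\begin{equation}\label{I}
I:=\int W_j^{s-1}d\nu\le C(\|G\|_p+r^{-1}\|v\|_p)^p .
\end{equation}
Note that $I<\infty$, since $W_j\le j$ and $\nu$ is finite.

{\bf Step 2. A distributional inequality.} For $t>0$ let $E_t=\{W_j>t\}$ and $\chi=\min\{(W_j/t-1)_+,1\}$. Taking $\psi=\chi$ in \eqref{W} gives
\begin{equation}\label{chi}
2t\mu_0(E_{2t})+r^2t\|\nabla\chi\|_2^2\le\nu(E_t).
\end{equation}
Let $\kappa\in(0,1)$, $\ell=\kappa r\sqrt t$ and $v_\ell=\max\{-\ell,\min\{v,\ell\}\}$. Testing \eqref{eq} with $v-v_\ell$ yields
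$$\nu(\{|v|>\ell\})\le\Lambda^2\int_{\{|v|>\ell\}}|G|^2 .$$
Next test \eqref{eq} with $\chi v_\ell$. Both $\chi$ and $\nabla\chi$ vanish off $E_t$, and $\ell\|\nabla\chi\|_2\le\kappa\nu(E_t)^{1/2}$ by \eqref{chi}. Writing $\gamma=\int_{E_t}|G|^2$, we get
\begin{align*}
\Lambda^{-1}\nu(E_{2t}\cap\{|v|\le\ell\})&\le\int_{E_t}|G||\nabla v|+\ell\int_{E_t}(|G|+\Lambda|\nabla v|)|\nabla\chi|\\
&\le2\gamma^{1/2}\nu(E_t)^{1/2}+\Lambda\kappa\nu(E_t).
\end{align*}
These two estimates and Young's inequality imply
\begin{equation}\label{good}
\nu(E_{2t})\le2\Lambda^2\kappa\,\nu(E_t)+\kappa^{-1}\int_{E_t}|G|^2+\Lambda^2\int_{\{|v|>\kappa r\sqrt t\}}|G|^2 .
\end{equation}

{\bf Step 3. Integration.} Choose $\kappa=2^{-s-1}\Lambda^{-2}$ and integrate \eqref{good} against $d(t^{s-1})$. The left side becomes $2^{1-s}I$, and the first term on the right becomes $2^{-s}I$. Hence
$$I\le C\int|G|^2\big(W_j^{s-1}+|v/r|^{p-2}\big).$$
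Integrating \eqref{chi} in the same way gives $\int W_j^s\le CI$. By H\"older's inequality,
$$I\le C\|G\|_p^2\big(I^{1-1/s}+\|v/r\|_p^{p-2}\big),$$
and \eqref{I} follows.
\end{proof}

\subsection{Proofs of the corollaries}
\begin{lem}\label{averages}
Let $f\ge0$ be bounded, and let $\omega(r)=\sup_x\fint_{B_0(x,r)}f\,d\mu_0$.

{\rm(i)} One has $\theta(f)\le\inf_{t>0}\|e^{-t\L_0}f\|_\infty$.

{\rm(ii)} If $g_0$ satisfies $(D)$, and either satisfies $(GUB)$ or has Ricci curvature bounded from below, then $\theta(f)\le C\inf_{r>0}\omega(r)$.
\end{lem}
\begin{proof}
We have $(e^{-t\L_0}\varphi)^2\le e^{-t\L_0}(\varphi^2)$ and $\|\varphi-e^{-t\L_0}\varphi\|_2\le\sqrt t\|\nabla\varphi\|_2$. Thus
$$\|f^{1/2}\varphi\|_2\le\|e^{-t\L_0}f\|_\infty^{1/2}\|\varphi\|_2+(t\|f\|_\infty)^{1/2}\|\nabla\varphi\|_2,$$
which implies (i).

For (ii), use $(D)$ to cover $M$ by balls $B_i$ of radius $r$ whose overlap is bounded independently of $r$. Under $(GUB)$, summing over these balls gives $e^{-r^2\L_0}f\le C\omega(r)$, and (i) applies. Under a lower Ricci bound, Buser's inequality \cite{bu} gives $\int_{B_i}|\varphi-\varphi_{B_i}|^2\le C(r)\int_{B_i}|\nabla\varphi|^2$. Hence
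$$\int_{B_i}f\varphi^2\le2\omega(r)\int_{B_i}\varphi^2+2C(r)\|f\|_\infty\int_{B_i}|\nabla\varphi|^2 ,$$
and we sum over $i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-balls}]
Condition $(D)$, the hypothesis on the averages, and the vanishing of $\theta$ are all unaffected by exchanging $g_0$ and $g$. Lemma \ref{averages} therefore gives $\theta(|g-g_0|)=0$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-infinity}]
The hypothesis implies \eqref{qi} and is symmetric in the two metrics. By \eqref{CD} we may suppose that $p>2$ and that $g_0$ satisfies $(R_p)$. Then $P_0$ is bounded on $L^p$, again by \eqref{CD}. We verify the hypotheses of Theorem \ref{general}(i). Choose a compact set $\Omega$ outside which
$$h\le\tfrac12\min\{\eta_0,\,1,\,\|P_0\|_{p\to p}^{-1}\}.$$

We claim that $\|1_\Omega T_r\|_{2\to2}\to0$ as $r\to\infty$. Otherwise there are $r_j\to\infty$ and $u_j\in\D$ with $\|H_0u_j\|_2\le1$ such that $U_j=J_{r_j}u_j$ satisfies $\|\nabla U_j\|_{L^2(\Omega)}\ge c>0$. Now $\|\nabla U_j\|_2\le1$ and $\|\L_0U_j\|_2\le1/r_j$, so $\nabla U_j\to0$ weakly in $L^2$. By interior elliptic estimates, $\nabla U_j$ is bounded in $W^{1,2}_\loc$. Rellich's theorem gives a contradiction. Hence $\|hT_r\|_{2\to2}\le\eta_0$ for large $r$.

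Let $(v,G)$ be a $p$-solution and let $B=(A-I)1_{M\setminus\Omega}$. Then
$$(1+P_0B)\nabla v=P_0\big(G-(A-I)1_\Omega\nabla v\big).$$
The Neumann series for $(1+P_0B)^{-1}$ converges on both $L^2$ and $L^p$. The interior $W^{1,p}$ estimate for smooth coefficients gives $\|\nabla v\|_{L^p(\Omega)}\le C(\|G\|_p+\|v\|_p)$. This proves \eqref{LE}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-qi}]
The first assertion is immediate from Theorem \ref{sqrt}. For the second we use Meyers' argument \cite{me}. If $g_0$ satisfies $(R_p)$ with $p>2$, interpolation gives $(R_s)$ for $2<s<p$ and $\limsup_{s\downarrow2}\|P_0\|_{s\to s}\le1$. Put $B=I-\Lambda^{-1}A$, so that $|B|\le1-\Lambda^{-2}$. For $s$ close to $2$, the Neumann series for $(1-P_0B)^{-1}$ converges on $L^2$ and $L^s$. Since
$$(1-P_0B)\nabla u=\Lambda^{-1}P_0(A\nabla u),$$
estimate \eqref{F} with exponent $s$ gives $\|\nabla u\|_s\le C\|Hu\|_s$.
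\end{proof}

\section{Degenerate elliptic operators}\label{sec-deg}
Smoothness plays no role in the proofs of Theorems \ref{sqrt} and \ref{general}. They use only the bounds on $A$ and $\rho$, the closedness of $\nabla$, and the chain and product rules in $\D$. Nor do they require $\rho$ to be close to $1$.

Let $w_0$ be an $A_2$ weight or a quasi-conformal weight on $\rr^n$, in the sense of \cite{fks}, and let $w\sim w_0$. Let $a_0,a$ be measurable, symmetric, bounded and uniformly elliptic matrices. Put
$$\L_0=-w_0^{-1}\mathrm{div}(w_0a_0\nabla),\qquad\L=-w^{-1}\mathrm{div}(wa\nabla).$$
In this section balls and gradients are Euclidean. The next result removes the rate from \cite[Theorem 3.1]{jl}, together with the separate closeness condition on $w$ and $w_0$.

\begin{thm}\label{degenerate}
Suppose that $\nabla\L_0^{-1/2}$ is bounded on $L^p(w_0)$ for some $p\in(2,\infty)$. There is $\delta>0$, depending only on $p$, $\L_0$ and the bounds for $a$ and $w/w_0$, such that if
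$$\inf_{r>0}\ \sup_{y\in\rr^n}\frac{\int_{B(y,r)}|wa-w_0a_0|\,dx}{\int_{B(y,r)}w_0\,dx}<\delta$$
and $\nabla(1+\L)^{-1/2}$ is bounded on $L^p(w)$, then so is $\nabla\L^{-1/2}$. If $w=w_0=1$ and $a$ is uniformly continuous, the assumption on $\nabla(1+\L)^{-1/2}$ can be omitted.
\end{thm}
\begin{proof}
Take $g_0=a_0^{-1}$, $d\mu_0=w_0\,dx$ and $d\mu=w\,dx$. Then $h\le C|wa-w_0a_0|/w_0$. The required calculus in $\D$, doubling and the Poincar\'e inequality hold by \cite{fks}, and $(GUB)$ follows by \cite{st}. The proof of Lemma \ref{averages} gives $\theta(h)\le C\delta$, so Theorem \ref{general} applies. In the last case, \eqref{LE} follows by summing the interior $W^{1,p}$ estimate \cite{cp} over unit cubes.
\end{proof}

\section{Examples}\label{sec-ex}
\subsection{A conic metric}\label{conic}
We use a variant of the examples in \cite{me,li}. Let $0<\alpha<1$. Let $a$ be a smooth function on $[0,\infty)$, bounded between positive constants, equal to $1$ near $0$, and such that $\int_1^\infty(a(t)-\alpha)\,dt/t$ converges. In polar coordinates $(\varrho,\phi)$ on $\rr^2$, set
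$$g_a=a(\varrho)^2d\varrho^2+\varrho^2d\phi^2,\qquad
\xi=\exp\Big(\int_1^\varrho a(t)\frac{dt}t\Big)e^{i\phi}.$$
Then $g_a=(\varrho/|\xi|)^2|d\xi|^2$. Also $|\xi|\sim\varrho^\alpha$ for $\varrho\ge1$, and $\xi$ is linear near $0$.

Give $\rr^m=\rr^2\times\rr^{m-2}$, $m\ge2$, the product of $g_a$ with the Euclidean metric, and write its points as $(x',x'')$. For $\zeta\in C_c^\infty(\rr)$ equal to $1$ near $0$, and for large $R$, let
$$v_R=(\mathrm{Re}\,\xi)\,\zeta(|\xi|/R^\alpha)\,\zeta(|x''|/R).$$
This function is supported in a set of volume $O(R^m)$. Since $\mathrm{Re}\,\xi$ is harmonic, $|v_R|\le CR^\alpha$ and $|\L v_R|\le CR^{\alpha-2}$. By (A4), and by integrating $|\nabla v_R|^s$ over $\{\varrho<1\}$,
\begin{equation}\label{fail}
\|Hv_R\|_s\le CR^{\alpha-1+m/s},\qquad\|\nabla v_R\|_s\ge cR^{(m-2)/s}.
\end{equation}
Thus $(R_s)$ fails when $\alpha<1-2/s$. The same is true after taking the product with a circle.

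Now take $m=2$, $\alpha\le a\le1$, and $a=\alpha$ on $[1,\infty)$. Then $g_a$ has bounded curvature, so it satisfies $(R_s^\loc)$ by Bakry's theorem \cite{ba}. It differs from the Euclidean metric by at most $2(1-\alpha)$. This proves the assertions in the introduction about the size of $\delta$ and the range of $q$ in Theorem \ref{sqrt}.

\subsection{Averages over balls do not suffice}
The idea is to attach a bad manifold of lower volume growth to $\rr^n$ by very thin necks. Balls pass through the necks, but heat hardly does.

\begin{proof}[Proof of Proposition \ref{counter}]
{\bf Step 1. Construction.} Let $m=n-1$ and $0<\alpha<1-2/s$. Choose $a$ positive, smooth and $1$-periodic, with mean $\alpha$, and equal to $1$ on $\zz+[-\sigma,\sigma]$ for some $\sigma\in(0,1/10)$. Let
$$X=\rr^n,\qquad Y=\rr^m\times(\rr/\zz),\qquad M_1=X\sqcup Y .$$
Let $g_0$ be the flat metric on $M_1$. Let $g=g_0$ on $X$, and let $g$ be the product metric of Section \ref{conic} on $Y$. Then $g$ has bounded curvature. By \cite{ba}, $(M_1,g_0)$ satisfies $(R_p)$ and $(M_1,g)$ satisfies $(R_p^\loc)$.

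Let $Z'$ be a maximal $1$-separated subset of $\{x'\in\rr^2:|x'|\in\zz\}$, and let $Z=Z'\times\zz^{m-2}$. For $z\in Z$, the metrics $g$ and $g_0$ agree on the two balls of radius $\sigma$ centred at $(z,0)\in X$ and $(z,0)\in Y$. On these balls let $d$ denote the distance to the centre.

Fix a smooth connected sum $N=\rr^n\#\rr^n$, made of two copies of $\{|y|\ge1\}$ and a compact neck. It satisfies $(R_p)$, because $p<n$ \cite{cch}. For a small $\tau\in(0,1)$, set
$$\sigma_z=2^{-|z|-1}\sigma,\qquad\epsilon_z=e^{-2/\tau}\sigma_z .$$
For each $z$, remove the two balls of radius $\epsilon_z$ and insert the neck of $N$ scaled by $\epsilon_z$. This gives $M$, with two complete comparable metrics, still called $g_0$ and $g$. Let $M_2=\bigsqcup_z\epsilon_zN$. By scale invariance, $M_2$ satisfies $(R_p)$ with a constant independent of $\tau$.

{\bf Step 2. Volumes.} A $g_0$-ball of radius less than $\sigma/4$ is isometric to a ball in $X$, $Y$ or some $\epsilon_zN$, so its volume is comparable to $r^n$. The identity on $X$ and the map $(x,y)\mapsto(x,0)$ on $Y$ extend across the necks to a Lipschitz map $M\to\rr^n$. For $r\ge\sigma/4$, the preimage of a ball of radius $r$ has volume $O(r^n)$, and its part in $Y$ has volume $O(r^{n-1})$. Moreover, every point of $M$ is within a bounded distance of the part coming from $X$, where distances are at most a constant times the Euclidean ones. Hence $\mu_0(B_0(x,r))\sim r^n$. Since $g=g_0$ outside $Y$, $(GD)$ holds with $\epsilon=1$.

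{\bf Step 3. Cut-off functions.} Take a smooth $\chi_1:M\to[0,1]$ that vanishes on the necks and on the sets $\{d\le e^{1/\tau}\epsilon_z\}$, equals $1$ outside the necks and the sets $\{d<\sigma_z\}$, and satisfies
$$\Theta:=|\nabla\chi_1|\le C\tau/d .$$
A function of $\tau\log(d/\epsilon_z)$ will do. Let $\chi_2=1-\chi_1$. We regard $\chi_i$ also as a function on $M_i$. Constants in Steps 3--5 are independent of $\tau$. We claim that
\begin{equation}\label{hardy}
\|\Theta\varphi\|_t\le C\tau\|\nabla\varphi\|_t,\qquad\varphi\in C_c^\infty(M_i),\quad t\in\{2,p\}.
\end{equation}
On $M_2$ this is the radial Hardy inequality on each end. On $M_1$, let $B$ be one of the balls of radius $\sigma$ centred at $(z,0)$. The Hardy--Poincar\'e inequality on $B$ gives
$$\int_{B\cap\{d<\sigma_z\}}|\varphi|^td^{-t}\le C\int_B|\nabla\varphi|^t+C\sigma_z^{n-t}\int_B|\varphi|^t .$$
Since $t<m$, Hardy's inequality on slices parallel to $\rr^m$ gives $\int_B|\varphi|^t\le C(1+|z|)^t\|\nabla\varphi\|_t^t$. Summing over $z$ proves \eqref{hardy}.

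For $\varphi\in C_c^\infty(M)$ it follows that
$$\|\Theta\varphi\|_2\le\sum_i\|\Theta\chi_i\varphi\|_2\le C\tau(\|\nabla\varphi\|_2+\|\Theta\varphi\|_2).$$
So, for small $\tau$, \eqref{hardy} with $t=2$ also holds on $M$.

{\bf Step 4. Transplanting functions.} Fix one of the two metrics; in this step all objects refer to it. Let $(M',M'',\chi)$ be $(M,M_i,\chi_i)$ or $(M_1,M,\chi_1)$, and let $H',H''$ be the square roots of the Laplacians on $M',M''$. For $u\in C_c^\infty(M')$ and $2<t<\infty$ we claim that
\begin{equation}\label{trans}
\|H''(\chi u)\|_t\le C\big(\|H'u\|_t+\|\Theta u\|_t+\tau\|1_{\{\Theta>0\}}\nabla u\|_t\big).
\end{equation}
By the $L^2$ Hardy inequality on $M''$, the map $\varphi\mapsto\chi\varphi$ sends $W^{1,2}(M'')$ to $W^{1,2}(M')$, with $\|\nabla(\chi\varphi)\|_2\le C\|\nabla\varphi\|_2$. It preserves positivity and does not enlarge supports. By Lemma \ref{mass}, Proposition \ref{extra} therefore applies to $S\varphi=H'(\chi\varphi)$. By the Cauchy--Schwarz inequality it also applies to $S\varphi=\tau^{-1}\Theta\varphi$. With \eqref{CD} and $q=t/(t-1)$, we obtain
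$$\|H'(\chi\varphi)\|_q+\|\nabla\varphi\|_q+\tau^{-1}\|\Theta\varphi\|_q\le C\|H''\varphi\|_q .$$
Now \eqref{trans} follows from (A3) and the identity
$$\int\langle\nabla(\chi u),\nabla\varphi\rangle=\int\langle\nabla u,\nabla(\chi\varphi)\rangle+\int u\langle\nabla\chi,\nabla\varphi\rangle-\int\varphi\langle\nabla\chi,\nabla u\rangle .$$

{\bf Step 5. The estimates that hold.} For $u\in C_c^\infty(M)$ let $Q=\sum_i\|\nabla(\chi_iu)\|_p$. Then $\|\nabla u\|_p\le Q$, and $\|\Theta u\|_p\le C\tau Q$ by \eqref{hardy}. Applying the Riesz estimates on $M_1,M_2$ and then \eqref{trans}, first for $g_0$ and then for $g$, we get
$$Q\le C\|H_0u\|_p+C\tau Q,\qquad Q\le C(\|Hu\|_p+\|u\|_p)+C\tau Q .$$
Fix $\tau$ small. By (A2), $(M,g_0)$ satisfies $(R_p)$ and $(M,g)$ satisfies $(R_p^\loc)$.

{\bf Step 6. The estimate that fails.} Suppose that $(M,g)$ satisfies $(R_s)$. Let $v\in C_c^\infty(Y)$, and let $v_j$ be translates of $v$ tending to infinity in an $x''$ direction. These translations are isometries of $(Y,g)$. Let $H_Y$ be the square root of its Laplacian. By \eqref{trans},
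$$\|\nabla(\chi_1v_j)\|_s\le C\big(\|H_Yv\|_s+\|\Theta v_j\|_s+\|1_{\{\Theta>0\}}\nabla v_j\|_s\big).$$
The set $\{\chi_1\ne1\}$ has finite measure, and $\int\Theta^s\le C\sum_z\sigma_z^{n-s}<\infty$. Letting $j\to\infty$ therefore gives $\|\nabla v\|_s\le C\|H_Yv\|_s$, with $C$ independent of $v$. This contradicts \eqref{fail}.
\end{proof}

By interpolation, this example satisfies every hypothesis of \cite[Theorem 1.2]{jl} with $p_0=p$, except $(GUB)$.

\appendix
\section{Appendix}
Here $H=\L^{1/2}$, and norms and inner products are taken with respect to $\mu$. By subordination, $e^{-tH}$ is symmetric and sub-Markovian. We have used the following standard consequences, with $1<p<\infty$.

\smallskip\noindent
{\bf (A1)} For $\lambda>0$, the operator $\lambda(\lambda+H)^{-1}$ is a positive contraction on $L^s$, $1\le s\le\infty$. Hence $\|H(\lambda+H)^{-1}\|_{s\to s}\le2$. As $\lambda\to0$, $H(\lambda+H)^{-1}$ converges strongly on $L^2$ to the projection onto $(\ker H)^\perp$, and $\nabla(\lambda+H)^{-1}$ converges strongly to $\nabla\L^{-1/2}$.

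\smallskip\noindent
{\bf (A2)} The properties $(R_p)$ and $(R_p^\loc)$ are equivalent, respectively, to
$$\|\nabla u\|_p\le C\|Hu\|_p\qquad\text{and}\qquad\|\nabla u\|_p\le C(\|u\|_p+\|Hu\|_p),\qquad u\in\D\cap L^p .$$
For $(R_p)$, take $u=(\lambda+H)^{-1}f$ and use (A1). For $(R_p^\loc)$, note that
$$(1+\L)^{1/2}-H=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-t})e^{-t\L}\,\frac{dt}{t^{3/2}}$$
is a contraction on $L^p$. On a smooth complete manifold it suffices to check the inequalities on $C_c^\infty$, which is a core for $\L$ in $L^p$ \cite{str}.

\smallskip\noindent
{\bf (A3)} For $u\in\D$,
$$\|Hu\|_p\le2\sup\{\E(u,\varphi):\varphi\in\D,\ \|H\varphi\|_{p'}\le1\}.$$
To see this, take $\varphi=(\lambda+H)^{-1}f$ and use (A1).

\smallskip\noindent
{\bf (A4)} For $u\in C_c^\infty$ on a smooth manifold, $\|Hu\|_p\le C\|u\|_p^{1/2}\|\L u\|_p^{1/2}$. This follows from $Hu=\frac1{2\sqrt\pi}\int_0^\infty(u-e^{-t\L}u)\,t^{-3/2}dt$.

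\smallskip
The next lemma is a case of \cite[Theorem 1.3]{cjll}. We include a short proof.

\begin{lem}\label{obstacle}
Let $\lambda,t>0$ and $0\le f\in L^1\cap L^2$. There are $0\le b\in\D$ and a function $m$ such that
$$f=m+(\lambda+H)b,\qquad0\le m\le t,\qquad\|m\|_1\le\|f\|_1,\qquad m=t\ \text{a.e.\ on }\{b>0\}.$$
In particular, $\mu(\{b>0\})\le\|f\|_1/t$.
\end{lem}
\begin{proof}
Let $B=\lambda+H$ and $B_\tau=\lambda+\tau^{-1}(1-e^{-\tau H})$ for $\tau>0$. The spectral theorem gives $\|B_\tau^{-1}-B^{-1}\|_{2\to2}\le\tau$. The map
$$b\mapsto(\lambda+\tau^{-1})^{-1}\big(f-t+\tau^{-1}e^{-\tau H}b\big)_+$$
is a strict contraction of the positive cone of $L^1\cap L^2$. Let $b_\tau$ be its fixed point. Then
$$m_\tau:=f-B_\tau b_\tau=\min\{t,\ f+\tau^{-1}e^{-\tau H}b_\tau\}.$$
Thus $0\le m_\tau\le t$, and $m_\tau=t$ on $\{b_\tau>0\}$. Since $\int B_\tau b_\tau\ge0$, we also have $\|m_\tau\|_1\le\|f\|_1$.

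Along a sequence $\tau\to0$, $m_\tau$ converges weakly in $L^2$ to some $m$ with $0\le m\le t$ and $\|m\|_1\le\|f\|_1$. Then $b_\tau$ converges weakly to $b=B^{-1}(f-m)$, so $b\ge0$. By weak semicontinuity,
$$t\int b\le\liminf\,t\int b_\tau=\liminf\,(B_\tau^{-1}(f-m_\tau),m_\tau)\le(B^{-1}(f-m),m)=\int bm .$$
Hence $b(t-m)=0$ almost everywhere.
\end{proof}

\end{document}
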